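\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}

\title{Upper Bounds on the Grothendieck Constants of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Krivine's 1979 upper bound on the Grothendieck constant $K_G(d)$ of order $d$ is not sharp for any $d\geq3$. This was previously known for $d=3$ and for sufficiently large $d$. The proof perturbs the threshold in Krivine's rounding scheme by a tangent vector field whose coordinates are spherical harmonics. In dimension four, where Krivine's bound is $\pi/2=1.5707\ldots$, a degree three perturbation with a closed form correlation function gives the explicit bound $K_G(4)<1.567$.
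\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and let $S^{d-1}$ be the unit sphere of $\R^d$. The Grothendieck constant of order $d$, written $K_G(d)$, is the smallest $K$ such that every real matrix $(a_{ij})$, of any size $m\times n$, satisfies
\begin{equation}\label{groeq}
\max_{x_i,y_j\in S^{d-1}}\sum_{i=1}^{m}\sum_{j=1}^{n}a_{ij}\ip{x_i}{y_j}
\leq K\cdot\max_{\epsilon_i,\delta_j\in\{-1,1\}}\sum_{i=1}^{m}\sum_{j=1}^{n}a_{ij}\epsilon_i\delta_j.
\end{equation}
These constants increase to Grothendieck's constant $K_G$ \cite{groth53}. They measure how much a correlation Bell inequality can be violated by quantum correlations of rank $d$. For instance, $1/K_G(3)$ is the nonlocality threshold of the two-qubit Werner state under projective measurements \cite{acin06}, and gaps between different orders give dimension witnesses \cite{brunner08,divianszky17}.

Krivine \cite{krivine79} proved that $K_G(2)=\sqrt2$, and no other value is known. In the same paper he gave an upper bound in each dimension. We denote it by $\kappa_d$ and recall it in Example \ref{krivex}. The first values are
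\[
\kappa_3=1.516\ldots,\qquad \kappa_4=\frac{\pi}{2},
\]
and $\kappa_d$ tends to $\frac{\pi}{2\log(1+\sqrt2)}=1.7822\ldots$ as $d\to\infty$. See \cite{briet14} for an extension to vector-valued rounding.

Krivine's bound has since been improved at both ends of the range of $d$. For $d=3$, large computations with polytopes give $K_G(3)\leq1.4546$ \cite{hirsch17,designolle23}. For large $d$ one can use $K_G(d)\leq K_G$, together with the theorem of Braverman, Makarychev, Makarychev and Naor \cite{braverman13} that
\begin{equation}\label{bmmn}
K_G<\frac{\pi}{2\log(1+\sqrt2)}.
\end{equation}
The gap in \eqref{bmmn} was made explicit and then enlarged in \cite{heilman26,li26,saha26,hjm26}. No bound on $K_G$ can help in small dimensions, since $K_G\geq6\pi/11>1.71$ \cite{saha26}. For the orders in between, recent work concerns lower bounds \cite{divianszky17,designolle24,bene26}, which give for example $K_G(4)>1.48$. To our knowledge $\kappa_d$ is still the best upper bound for these orders, and the following question is open.

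\begin{question}\label{mainq}
Is $K_G(d)=\kappa_d$ for some $d\geq4$? In particular, is $K_G(4)=\pi/2$?
\end{question}

\subsection{Rounding Schemes in Dimension $d$}

An upper bound on $K_G(d)$ comes from a random assignment of signs to unit vectors whose correlation is linear in the inner product.

\begin{definition}[\textbf{Attainable function}]\label{attdef}
A function $G\colon[-1,1]\to\R$ is \textbf{attainable} in dimension $d$ if there are $\{-1,1\}$-valued random variables $f(x),g(x)$, $x\in S^{d-1}$, on one probability space, such that
\[
\E[f(x)g(y)]=\frac{2}{\pi}G(\ip{x}{y}),\qquad\forall\,x,y\in S^{d-1}.
\]
\end{definition}

A convex combination of attainable functions is attainable. If $t\mapsto\gamma t$ is attainable for some $\gamma>0$, then taking $\epsilon_i=f(x_i)$ and $\delta_j=g(y_j)$ in \eqref{groeq} and averaging gives $K_G(d)\leq\pi/(2\gamma)$.

Let $P_0,P_1,\ldots$ be the Gegenbauer polynomials of $S^{d-1}$, normalized by $P_\ell(1)=1$. For $F=\sum_\ell\widehat F(\ell)P_\ell$, define the absolute and the alternating coefficient sums
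\begin{equation}\label{normdef}
\norm{F}\coloneqq\sum_{\ell\geq0}|\widehat F(\ell)|,\qquad
\Lambda(F)\coloneqq\sum_{k\geq0}(-1)^k\widehat F(2k+1).
\end{equation}
By the addition formula, $P_\ell(\ip{x}{y})=\ip{\varphi_\ell(x)}{\varphi_\ell(y)}$, where $\varphi_\ell(x)$ is a unit vector whose coordinates are spherical harmonics of degree $\ell$. We take $\varphi_1(x)=x$.

\begin{lemma}[\cite{krivine79}]\label{krivlem}
If $\norm{\rho}\leq1$, then $\arcsin\rho$ is attainable.
\end{lemma}
\begin{proof}
Let $e,e'$ be orthonormal vectors in an additional plane, and put
\begin{equation}\label{IJ}
\begin{aligned}
I(x)&\coloneqq\Big(\bigoplus_\ell|\widehat\rho(\ell)|^{1/2}\varphi_\ell(x)\Big)\oplus(1-\norm{\rho})^{1/2}e,\\
J(y)&\coloneqq\Big(\bigoplus_\ell\sgn(\widehat\rho(\ell))|\widehat\rho(\ell)|^{1/2}\varphi_\ell(y)\Big)\oplus(1-\norm{\rho})^{1/2}e'.
\end{aligned}
\end{equation}
These are unit vectors with $\ip{I(x)}{J(y)}=\rho(\ip{x}{y})$. Let $f(x)$ and $g(y)$ be the signs of a standard Gaussian process at $I(x)$ and $J(y)$. Two standard Gaussians with correlation $\rho$ have sign correlation $\frac2\pi\arcsin\rho$.
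\end{proof}

\begin{example}[\textbf{Krivine's bound}]\label{krivex}
For $d\geq3$ there is exactly one $c_d\in(0,\pi/2]$ with $\norm{\sin(c_dt)}=1$; see Lemma \ref{cdlem}. By Lemma \ref{krivlem}, $c_dt$ is attainable, so
\[
K_G(d)\leq\kappa_d\coloneqq\frac{\pi}{2c_d}.
\]
The odd coefficients of $\sin(c_dt)$ alternate in sign, so $\Lambda(\sin(c_dt))=1$. When $d=4$ we have $P_{2k+1}'(0)=(-1)^k$. Hence $\Lambda(F)=F'(0)$, and $c_4=1$.
\end{example}

\subsection{The Argument of \cite{heilman26}}

The proof of \eqref{bmmn} in \cite{braverman13} moves the threshold of the sign function by $\eta$ times a Hermite polynomial, and uses the perturbed function with a small probability. Heilman \cite{heilman26} showed that this mixing step can be dropped. He expands the inverse of the correlation function in $\eta$, and compares the absolute sum of its Taylor coefficients with their alternating sum. The signs of the coefficients persist up to an index that grows as $\eta\to0$, so the two sums agree to the required order. It then remains to evaluate the alternating sum, where the perturbation produces a gain of order $\eta^4$.

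\subsection{Our Contribution}

We carry this argument over to the sphere and answer Question \ref{mainq}.

\begin{theorem}[Main]\label{mainthm}
For every $d\geq3$, we have $K_G(d)<\kappa_d$.
\end{theorem}

Combined with \eqref{bmmn}, this gives a gap that does not depend on the dimension.

\begin{cor}\label{unifcor}
There is an $\varepsilon_0>0$ such that $K_G(d)\leq\kappa_d-\varepsilon_0$ for all $d\geq3$.
\end{cor}

The proof of Theorem \ref{mainthm} takes $\eta$ small, and we do not extract a number from it. In the first open case we use a perturbation of fixed size instead.

\begin{theorem}\label{thm4}
$K_G(4)<1.567$.
\end{theorem}

The numerical input to Theorem \ref{thm4} consists of $22$ values of an elementary function and one discrete sine transform. These are listed in Section \ref{secnum}, along with bounds on all errors.

We do not determine $K_G(d)$ for any $d\geq3$, and we do not expect $1.567$ to be close to optimal. For $d=3$ and for large $d$, Theorem \ref{mainthm} does not improve the bounds quoted above.

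\subsection{Comparison with Earlier Work}

Perturbing the threshold by an orthogonal polynomial is the idea of \cite{braverman13}. Working without a mixing step, and comparing the two coefficient sums through a growing cutoff, is taken from \cite{heilman26}. The way we remove a small error in Lemma \ref{errlem} is standard, and a similar criterion appears in \cite{saha26}. On $S^2$, oscillating perturbations of a hemisphere were used in \cite{chistikov20} to increase the correlation at a fixed angle.

What is new is the form of the perturbation. If we add to \eqref{IJ} one more block of spherical harmonics, then the correlation $\rho$ changes but the scheme is still covered by Lemma \ref{krivlem}. We place the harmonics inside the \emph{linear} block instead, as a vector field $\tau(x)$ orthogonal to $x$. To second order this has the same cost as a new block. However, it also creates the cross terms $\ip{\tau(x)}{y}$ and $\ip{x}{\tau(y)}$. Under a random rotation these have mean zero and variance of order $1/d$, and the curvature of $\arcsin$ turns this variance into a gain. The gain is of order $\eta^2$, and it relies on $d$ being finite.

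For Theorem \ref{thm4} we obtain the same effect by changing the joint law of the Gaussian coefficients. The new density is a polynomial, so Gaussian integration by parts gives the correlation function exactly.

\section{Notation and Spherical Harmonics}\label{secnot}

Fix $d\geq3$. Integrals over $S^{d-1}$ use the uniform probability measure, $t$ denotes $\ip{x}{y}$, and
\[
L\coloneqq\log(1+\sqrt2)=0.88137\ldots,\qquad\text{so that }\sinh L=1.
\]
Let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$. For a continuous kernel $K$ on $S^{d-1}\times S^{d-1}$, put
\[
\av[K](t)\coloneqq\E\,K(Ox,Oy),
\]
where $O$ is a Haar random orthogonal matrix. The right side depends only on $t$.

We use the following standard facts; see \cite{dai13}.

First, $|P_\ell|\leq1$ on $[-1,1]$, and a product of Gegenbauer polynomials has nonnegative Gegenbauer coefficients, which sum to $1$. Therefore
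\begin{equation}\label{algebra}
\sup_{[-1,1]}|F|\leq\norm{F},\qquad|\Lambda(F)|\leq\norm{F},\qquad\norm{F_1F_2}\leq\norm{F_1}\norm{F_2},\qquad\norm{t^n}=1.
\end{equation}
Also $t^3=\frac{3}{d+2}P_1+\frac{d-1}{d+2}P_3$, so
\begin{equation}\label{lamt3}
\Lambda(t)=1,\qquad\Lambda(t^3)=\frac{4-d}{d+2}\leq\frac15.
\end{equation}

Second, if $u_m,v_m$ denote the degree $m$ components of functions $u,v$ on the sphere, then
\begin{equation}\label{avprod}
\av[u(x)v(y)]=\sum_{m\geq0}\Big(\int u_mv_m\Big)P_m.
\end{equation}

Third, if $p$ is a harmonic homogeneous polynomial of degree $\ell$, then on the sphere $x_jp$ has components only in degrees $\ell\pm1$, and
\begin{equation}\label{lower}
(x_jp)_{\ell-1}=\frac{\partial_jp}{2\ell+d-2}.
\end{equation}

Fourth, with $\nu=d/2-1$ and $c>0$, the plane wave expansion reads
\begin{equation}\label{plane}
\sin(ct)=\Gamma(\nu+1)\Big(\frac2c\Big)^{\nu}\sum_{k\geq0}(-1)^kN_{2k+1}J_{2k+1+\nu}(c)P_{2k+1}(t).
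\end{equation}
The Bessel functions in \eqref{plane} are positive for $0<c<2$, as their power series show.

Finally, smooth kernels have summable coefficients:
\begin{equation}\label{smooth}
\norm{\av[K]}\leq C_d\norm{K}_{C^{2d}(S^{d-1}\times S^{d-1})}.
\end{equation}
Indeed, the $\ell$-th coefficient of $\av[K]$ is $N_\ell\iint K(x,y)P_\ell(\ip xy)$. Integrating by parts $d$ times with the spherical Laplacian gains a factor $(\ell(\ell+d-2))^{-d}$, while $N_\ell=O(\ell^{d-2})$. In particular, $\norm F<\infty$ for every smooth $F$ on $[-1,1]$.

\begin{lemma}[Removing an error]\label{errlem}
Let $\gamma,\delta>0$. If $G$ is attainable and $\norm{G-\gamma t}\leq\delta$, then
\[
K_G(d)\leq\frac{\pi}{2\gamma}\Big(1+\frac{\delta}{L}\Big).
\]
\end{lemma}
\begin{proof}
Let $R\coloneqq L(\gamma t-G)/\delta$. By \eqref{algebra}, $|R|\leq L<\pi/2$ and $\norm{\sin R}\leq\sinh L=1$. Lemma \ref{krivlem} shows that $R=\arcsin(\sin R)$ is attainable. Hence so is
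\[
\frac{L}{L+\delta}\,G+\frac{\delta}{L+\delta}\,R=\frac{\gamma L}{L+\delta}\,t.\qedhere
\]
\end{proof}

\begin{lemma}[Location of $c_d$]\label{cdlem}
The equation $\norm{\sin(ct)}=1$ has exactly one solution $c_d$ in $(0,\pi/2]$. It satisfies $c_d<1.06$ and $\Lambda(t\cos(c_dt))>0$.
\end{lemma}
\begin{proof}
By \eqref{plane}, $\norm{\sin(ct)}=\Lambda(\sin(ct))$ for $0<c\leq\pi/2$. By \eqref{algebra} and \eqref{lamt3},
\[
\Lambda(\sin(ct))\geq c-\frac{c^3}{30}-\Big(\sinh c-c-\frac{c^3}{6}\Big).
\]
The right side is concave in $c$. It exceeds $1.008$ at $c=1.06$ and exceeds $1.35$ at $c=\pi/2$. So there is no solution in $[1.06,\pi/2]$. On $[0,1.06]$,
\[
\frac{d}{dc}\Lambda(\sin(ct))=\Lambda(t\cos(ct))\geq2-\cosh c>0,
\]
and the lemma follows.
\end{proof}

Until the end of Section \ref{secqual} we write $c\coloneqq c_d$, and we let $a_0>0$ be the coefficient of $P_1$ in $\sin(ct)$.

\section{The Second Order Term of the Perturbed Scheme}\label{secpert}

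Let $\ell\geq3$ be odd and let $s\coloneqq\Lambda(P_\ell)=(-1)^{(\ell-1)/2}$. With $\omega\coloneqq x_1+ix_2$, define the polynomial vector field
\begin{equation}\label{taudef}
\tau(x)\coloneqq\lambda\,\Re\Big[\omega^{\ell-1}\big(-ix_3,\ x_3,\ i\omega,\ 0,\ldots,0\big)\Big],
\end{equation}
where $\lambda>0$ is chosen so that $\int|\tau|^2=1$. This is where $d\geq3$ is needed. Each coordinate of $\tau$ is a harmonic homogeneous polynomial of degree $\ell$. Since $-ix_1+x_2+i\omega=0$,
\begin{equation}\label{tangent}
\ip{\tau(x)}{x}=0,\qquad\forall\,x\in\R^d.
\end{equation}
Define
\[
W(x,y)\coloneqq\ip{\tau(x)}{y}+s\ip{x}{\tau(y)}.
\]

\begin{lemma}[Moments of the vector field]\label{momlem}
We have $\av[W]=0$ and $\av[\ip{\tau(x)}{\tau(y)}]=P_\ell$. Moreover, $\av[W^2]=2V$, where
\begin{equation}\label{Vdef}
V(t)\coloneqq\frac{1-t^2}{d-1}+s\,\frac{P_{\ell+1}(t)-P_{\ell-1}(t)}{2\ell+d-2}.
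\end{equation}
\end{lemma}
\begin{proof}
The first two identities follow from \eqref{avprod}, since $\ell\neq1$.

Given $x$ and $t$, a random $y$ with $\ip xy=t$ has the form $tx+\sqrt{1-t^2}\,z$, where $z$ is uniform on the unit sphere of $x^\perp$. By \eqref{tangent},
\[
\av[\ip{\tau(x)}{y}^2]=\av[\ip{x}{\tau(y)}^2]=\frac{1-t^2}{d-1}.
\]

For the mixed term, put $u_{ij}(x)\coloneqq\tau_i(x)x_j$. Then
\[
\ip{\tau(x)}{y}\ip{x}{\tau(y)}=\sum_{i,j}u_{ij}(x)u_{ji}(y).
\]
By \eqref{avprod}, the average of this kernel has the form $\mu_+P_{\ell+1}+\mu_-P_{\ell-1}$. The kernel vanishes when $x=y$, so $\mu_+=-\mu_-$. Differentiating \eqref{tangent} gives $\sum_ix_i\partial_j\tau_i=-\tau_j$. Hence, by \eqref{lower},
\[
\mu_-=\frac{1}{2\ell+d-2}\sum_{i,j}\int(\partial_j\tau_i)\,\tau_jx_i=-\frac{1}{2\ell+d-2}\int|\tau|^2=-\frac{1}{2\ell+d-2}.
\]
Adding the three terms of $W^2$ gives \eqref{Vdef}.
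\end{proof}

Now let $\Psi$ be a smooth odd function on $[-1,1]$, to be chosen in Section \ref{secqual}. For small $\eta$, put
\[
\rho_\eta\coloneqq\sin(ct)+\eta^2\Psi,\qquad a_\eta\coloneqq\widehat{\rho_\eta}(1)=a_0+\eta^2\widehat\Psi(1)>0,
\]
and define
\begin{equation}\label{Zdef}
Z_\eta(x,y)\coloneqq\frac{\rho_\eta(t)+\eta\sqrt{a_\eta}\,W(x,y)+s\eta^2\ip{\tau(x)}{\tau(y)}}{\sqrt{(1+\eta^2|\tau(x)|^2)(1+\eta^2|\tau(y)|^2)}},\qquad
G_\eta\coloneqq\av[\arcsin Z_\eta].
\end{equation}
Since $|Z_0|\leq\sin c<1$, the function $\arcsin Z_\eta(x,y)$ is defined and jointly smooth in $(x,y,\eta)$ for small $|\eta|$.

\begin{lemma}\label{attlem}
If $\eta$ is small and $\norm{\rho_\eta}\leq1$, then $G_\eta$ is attainable.
\end{lemma}
\begin{proof}
Form $I,J$ from $\rho_\eta$ as in \eqref{IJ}. Their linear blocks are $\sqrt{a_\eta}\,x$ and $\sqrt{a_\eta}\,y$. Add $\eta\tau(x)$ to the linear block of $I(x)$, and add $s\eta\tau(y)$ to that of $J(y)$. By \eqref{tangent}, the new vectors have squared lengths $1+\eta^2|\tau(x)|^2$ and $1+\eta^2|\tau(y)|^2$. Their inner product is the numerator in \eqref{Zdef}. So the signs of a standard Gaussian process at these vectors have correlation $\frac2\pi\arcsin Z_\eta(x,y)$. To finish, apply one independent Haar random orthogonal matrix to both $x$ and $y$ beforehand.
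\end{proof}

\begin{lemma}[Expansion of $G_\eta$]\label{explem}
As $\eta\to0$,
\begin{equation}\label{Gexp}
\norm{G_\eta-ct-\eta^2\,\frac{\Psi+Q}{\cos(ct)}}=O(|\eta|^3),
\end{equation}
where $Q$ is the following smooth odd function, which does not depend on $\Psi$:
\begin{equation}\label{Qdef}
Q(t)\coloneqq sP_\ell(t)-\sin(ct)+a_0V(t)\frac{\sin(ct)}{\cos^2(ct)}.
\end{equation}
\end{lemma}
\begin{proof}
Taylor's formula in $\eta$ gives $Z_\eta=\sin(ct)+\eta\sqrt{a_0}\,W+\eta^2U+O(|\eta|^3)$, where
\[
U\coloneqq\Psi(t)+s\ip{\tau(x)}{\tau(y)}-\tfrac12\sin(ct)\big(|\tau(x)|^2+|\tau(y)|^2\big).
\]
At the point $\sin(ct)$, the first two derivatives of $\arcsin$ are $1/\cos(ct)$ and $\sin(ct)/\cos^3(ct)$. Thus
\[
\arcsin Z_\eta=ct+\eta\,\frac{\sqrt{a_0}\,W}{\cos(ct)}+\frac{\eta^2}{\cos(ct)}\Big(U+\frac{a_0W^2\sin(ct)}{2\cos^2(ct)}\Big)+O(|\eta|^3).
\]
By joint smoothness, the remainder is $O(|\eta|^3)$ in $C^{2d}(S^{d-1}\times S^{d-1})$. Now average, using Lemma \ref{momlem} for the main terms and \eqref{smooth} for the remainder.
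\end{proof}

\section{The Absolute Coefficient Sum}

Lemma \ref{attlem} requires a bound on $\norm{\rho_\eta}$. The next lemma replaces this norm by the linear functional $\Lambda$. It is the spherical version of the cutoff argument in \cite[Section 5]{heilman26}.

\begin{lemma}\label{abslem}
Let $\Psi$ be odd with $\norm\Psi<\infty$. As $q\downarrow0$,
\[
\norm{\sin(ct)+q\Psi}=1+q\Lambda(\Psi)+o(q).
\]
\end{lemma}
\begin{proof}
Write $r_k$ and $\psi_k$ for $(-1)^k$ times the coefficients of $P_{2k+1}$ in $\sin(ct)$ and in $\Psi$. By \eqref{plane}, every $r_k$ is positive, and $\sum_kr_k=1$. Let $n(q)$ be the first index $k$ with $r_k+q\psi_k<0$, or $\infty$ if there is none. Then $n(q)\to\infty$ as $q\downarrow0$. Only the indices $k\geq n(q)$ contribute to
\[
\norm{\sin(ct)+q\Psi}-1-q\Lambda(\Psi)=\sum_k\Big(|r_k+q\psi_k|-(r_k+q\psi_k)\Big).
\]
Each term lies in $[0,2q|\psi_k|]$, so the sum is at most $2q\sum_{k\geq n(q)}|\psi_k|=o(q)$.
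\end{proof}

\section{Evaluation of $\Lambda(Q)$}

\begin{lemma}\label{poslem}
If the odd integer $\ell$ is large enough in terms of $d$, then $\Lambda(Q)>0$.
\end{lemma}
\begin{proof}
Since $\Lambda(sP_\ell)=1=\Lambda(\sin(ct))$, the first two terms of \eqref{Qdef} cancel under $\Lambda$. Put $T(t)\coloneqq\sin(ct)/\cos^2(ct)$. By \eqref{Vdef} and \eqref{algebra},
\begin{equation}\label{LamQ}
\frac{\Lambda(Q)}{a_0}\geq\frac{\Lambda\big((1-t^2)T\big)}{d-1}-\frac{2\norm{T}}{2\ell+d-2}.
\end{equation}
The function $T$ does not depend on $\ell$. So it suffices to show that $\Lambda((1-t^2)T)>0$.

The coefficient of $z^{2n}$ in $\sec z$ is $2(2/\pi)^{2n+1}\beta(2n+1)$, where $\beta(m)=\sum_{j\geq0}(-1)^j(2j+1)^{-m}$. For $m\geq3$ we have $26/27\leq\beta(m)\leq1$. Since $\sin z/\cos^2z=(\sec z)'$, we can write $T=\sum_{n\geq0}u_nt^{2n+1}$ with $u_n>0$ and
\[
\frac{u_{n+1}}{u_n}=c^2\,\frac{n+2}{n+1}\,\frac{4}{\pi^2}\,\frac{\beta(2n+5)}{\beta(2n+3)}\leq(1.06)^2\cdot\frac{8}{\pi^2}\cdot\frac{27}{26}<0.96.
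\]
Here we used Lemma \ref{cdlem}. So $u_n$ decreases strictly to $0$, and
\[
(1-t^2)T=\sum_{n\geq1}(u_{n-1}-u_n)(t-t^{2n+1}).
\]
By \eqref{algebra} and \eqref{lamt3}, $\Lambda(t-t^{2n+1})\geq0$ for all $n$, and $\Lambda(t-t^3)\geq4/5$. Therefore
\[
\Lambda\big((1-t^2)T\big)\geq\tfrac45(u_0-u_1)>0.\qedhere
\]
\end{proof}

\section{Completing the Qualitative Proof}\label{secqual}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $\ell$ as in Lemma \ref{poslem}. By Lemma \ref{cdlem},
\[
\sigma\coloneqq\frac{\Lambda(Q)}{2\Lambda(t\cos(ct))}>0.
\]
Choose
\[
\Psi(t)\coloneqq\sigma t\cos(ct)-Q(t).
\]
This function is smooth and odd, and $\Lambda(\Psi)=-\Lambda(Q)/2<0$. Lemma \ref{abslem} with $q=\eta^2$ gives $\norm{\rho_\eta}<1$ for all small $\eta>0$. So $G_\eta$ is attainable by Lemma \ref{attlem}.

With this choice of $\Psi$, \eqref{Gexp} becomes
\[
\norm{G_\eta-(c+\sigma\eta^2)t}=O(\eta^3).
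\]
Lemma \ref{errlem} now gives, for all small $\eta>0$,
\[
K_G(d)\leq\frac{\pi\,(1+O(\eta^3))}{2(c+\sigma\eta^2)}<\frac{\pi}{2c}=\kappa_d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{unifcor}]
For fixed $m$, the polynomial $P_m$ tends to $t^m$ as $d\to\infty$. So $\Lambda(t^{2n+1})\to(-1)^n$ for each $n$. By \eqref{algebra} and dominated convergence, $\Lambda(\sin(ct))\to\sinh c$ uniformly for $0\leq c\leq1.06$. Hence $c_d\to L$ and $\kappa_d\to\pi/(2L)$. By \eqref{bmmn},
\[
\liminf_{d\to\infty}\big(\kappa_d-K_G(d)\big)\geq\frac{\pi}{2L}-K_G>0.
\]
Theorem \ref{mainthm} covers the finitely many remaining $d$.
\end{proof}

\section{An Explicit Degree Three Perturbation}\label{secexp}

For the rest of the paper, $d=4$. Then $N_3=16$ and
\begin{equation}\label{P4}
P_{m}(\cos\theta)=\frac{\sin((m+1)\theta)}{(m+1)\sin\theta},\qquad P(t)\coloneqq P_3(t)=2t^3-t.
\end{equation}
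For $0<b<1$, put $\rho=\rho_b(t)\coloneqq(1-b)t-bP(t)=t-2bt^3$, and define
\begin{equation}\label{Gb}
\boxed{\;H_b(t)\coloneqq\arcsin\rho+\frac{3b(1-b)}{4}\,\frac{t^3}{(1-\rho^2)^{1/2}}+\frac{b(1-b)}{60}\,\frac{(1-t^2)(2+3t^2)\rho}{(1-\rho^2)^{3/2}}.\;}
\end{equation}
Note that $|\rho|<1$ on $[-1,1]$.

\begin{lemma}\label{tiltlem}
For every $0<b<1$, the function $H_b$ is attainable in dimension four.
\end{lemma}

We have $\Lambda(H_b)=H_b'(0)=1+b(1-b)/30$. By contrast, every odd function $\arcsin\rho$ from Lemma \ref{krivlem} has $\Lambda(\arcsin\rho)=\rho'(0)=\Lambda(\rho)\leq1$. This excess is the source of the improvement.

\begin{proof}
\underline{Step 1} (The scheme). Put $a\coloneqq1-b$ and $\varphi\coloneqq\varphi_3$. The $16$ coordinates of $\varphi$ are an orthogonal basis of the cubic harmonics, each with mean square $1/16$. Let $X\in\R^4$ and $Y\in\R^{16}$ be independent standard Gaussian vectors, and define
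\[
A(x)\coloneqq\sqrt a\,\ip{X}{x}+\sqrt b\,\ip{Y}{\varphi(x)},\qquad
B(y)\coloneqq\sqrt a\,\ip{X}{y}-\sqrt b\,\ip{Y}{\varphi(y)}.
\]
These are standard Gaussians with correlation $\rho(t)$. We take $f(x)=\sgn A(x)$ and $g(y)=\sgn B(y)$, but we change the law of $(X,Y)$.

In orthonormal coordinates whose first axis points along $X$, let
\[
\Delta_X\coloneqq\sum_{2\leq i<j\leq4}(x_i\partial_j-x_j\partial_i)^2.
\]
This is the Laplacian of the rotations that fix $X$. Let $M(X)$ be the matrix of $-|X|^2\Delta_X$ on the cubic harmonics, in the basis $\varphi$. Each $x_i\partial_j-x_j\partial_i$ is antisymmetric on this space, so $M(X)$ is positive semidefinite. The new law has density proportional to
\[
w\coloneqq\ip{Y}{M(X)Y}\geq0
\]
with respect to the Gaussian one.

\underline{Step 2} (The kernel of $M$). Write $u\coloneqq\ip Xx$ and $v\coloneqq\ip Xy$. Let $x',y'$ be the projections of $x,y$ onto $X^\perp$. Applying $\Delta_X$ in the variable $x$ gives
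\[
\Delta_XP(\ip xy)=\big(|x'|^2|y'|^2-\ip{x'}{y'}^2\big)P''(t)-2\ip{x'}{y'}P'(t).
\]
Consequently $m(x,y)\coloneqq\ip{\varphi(x)}{M(X)\varphi(y)}$ is the following quadratic form in $X$:
\begin{equation}\label{mker}
m(x,y)=2\big(|X|^2t-uv\big)P'(t)-\big(|X|^2(1-t^2)-u^2-v^2+2tuv\big)P''(t).
\end{equation}
Since $P'(1)=5$, we have $m(x,x)=10(|X|^2-u^2)$. Therefore
\[
\tr M(X)=16\int m(x,x)\,dx=120|X|^2,\qquad\E w=480.
\]

\underline{Step 3} (Integration by parts). Let $Z$ be a standard Gaussian vector and $S$ a symmetric matrix. For a smooth $F$ with bounded derivatives, evaluated at $(\ip Z\xi,\ip Z{\xi'})$,
\begin{equation}\label{ibp}
\E[\ip{Z}{SZ}F]=(\tr S)\,\E F+\ip{\xi}{S\xi}\E\,\partial_1^2F+2\ip{\xi}{S\xi'}\E\,\partial_1\partial_2F+\ip{\xi'}{S\xi'}\E\,\partial_2^2F.
\end{equation}
We apply this to $F=\sgn(A)\sgn(B)$, first in $Y$ and then in $X$. To justify doing so, mollify $F$ and pass to the limit. This is valid because $(A,B)$ has a smooth Gaussian density, as $|\rho|<1$. With $h(\rho)\coloneqq\frac2\pi\arcsin\rho$, the limiting expectations that we need are
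\[
\E F=h,\qquad\E\,\partial_1\partial_2F=h',\qquad\E\,\partial_1^2F=\E\,\partial_2^2F=-\rho h',\qquad\E\,\partial_1^2\partial_2^2F=h''.
\]
Integrating by parts in $Y$ gives
\begin{equation}\label{afterY}
\E[wF]=120\,\E[|X|^2F]+b\,\E\big[m(x,x)\partial_1^2F-2m(x,y)\partial_1\partial_2F+m(y,y)\partial_2^2F\big].
\end{equation}

It remains to apply \eqref{ibp} in $X$, with $\xi=\sqrt a\,x$ and $\xi'=\sqrt a\,y$. The relevant data for each quadratic form $\ip X{SX}$ are as follows.
\[
\begin{array}{l|cccc}
\ip{X}{SX}&\tr S&\ip x{Sx}&\ip x{Sy}&\ip y{Sy}\\ \hline
|X|^2&4&1&t&1\\
|X|^2-u^2&3&0&0&1-t^2\\
|X|^2t-uv&3t&0&-(1-t^2)/2&0\\
|X|^2(1-t^2)-u^2-v^2+2tuv&2(1-t^2)&0&0&0
\end{array}
\]
Using also $3tP'-(1-t^2)P''=15P$, we obtain
\begin{align*}
\E[|X|^2F]&=4h+2a(t-\rho)h',\\
\E[m(x,x)\partial_1^2F]=\E[m(y,y)\partial_2^2F]&=-30\rho h'+10a(1-t^2)h'',\\
\E[m(x,y)\partial_1\partial_2F]&=30Ph'-2a(1-t^2)P'h''.
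\end{align*}
Substituting these into \eqref{afterY},
\[
\frac{\E[wF]}{480}=h+\frac a2(t-\rho)h'-\frac b8(\rho+P)h'+\frac{ab}{120}(1-t^2)(5+P')h''.
\]
Finally $t-\rho=2bt^3$, $\rho+P=2at^3$ and $5+P'=4+6t^2$. So the right side equals $\frac2\pi H_b(t)$.
\end{proof}

\section{Numerical Estimates}\label{secnum}

We mix two values of $b$, chosen so that the nonlinear coefficients nearly cancel:
\begin{equation}\label{Hdef}
H\coloneqq0.674\,H_{0.078}+0.326\,H_{0.2}.
\end{equation}
This function is attainable by Lemma \ref{tiltlem}. The function $\Phi(\theta)\coloneqq H(\cos\theta)\sin\theta$ is odd and $\pi$-periodic. By \eqref{P4},
\begin{equation}\label{sine}
\Phi(\theta)=\sum_{k\geq1}\beta_k\sin(2k\theta),\qquad\widehat H(2k-1)=2k\beta_k.
\end{equation}

\subsection{The tail bound}

\begin{lemma}\label{taillem}
For every $k\geq1$, we have $|\beta_k|\leq10\cdot4^{-k}$.
\end{lemma}
\begin{proof}
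Let $b\in\{0.078,0.2\}$, let $|\Im\theta|\leq\log2$, and put $t=\cos\theta$. Then
\[
\rho=\Big(1-\frac{3b}2\Big)\cos\theta-\frac b2\cos3\theta.
\]
We have $|\cos\theta|,|\sin\theta|\leq5/4$ and $|\cos3\theta|\leq65/16$, so $|\rho|\leq1.282$. On the boundary of the strip, with $r=\cos(\Re\theta)$,
\[
\Re\rho=r\Big(\frac54+\frac{135}{32}b-\frac{65}{8}br^2\Big).
\]
The maximum modulus of this cubic on $[-1,1]$ is $0.959\ldots$ for $b=0.078$, and $0.914\ldots$ for $b=0.2$. By the maximum principle, $|\Re\rho|\leq0.96$ on the whole strip. Thus $H_b(\cos\theta)$ is holomorphic in a neighborhood of the strip, and
\[
|1-\rho^2|\geq\Re(1-\rho^2)\geq(0.28)^2+(\Im\rho)^2.
\]
It follows that $|1-\rho^2|^{-1/2}\leq1/0.28$ and $|\rho|\,|1-\rho^2|^{-3/2}\leq0.96/(0.28)^3$. Likewise,
\[
|\arcsin\rho|\leq|\rho|\int_0^1\frac{dz}{\sqrt{1-(0.96z)^2}}\leq1.73.
\]
Since $b(1-b)\leq0.16$, the three terms of \eqref{Gb} have modulus at most $1.73$, $0.84$ and $1.23$. Hence $|\Phi|\leq\frac54\cdot3.8<5$ on the strip. Shifting the contour in the Fourier integral gives $|\beta_k|\leq2\cdot5\cdot e^{-2k\log2}$.
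\end{proof}

Let $\theta_j\coloneqq j\pi/24$ for $1\leq j\leq11$, and define
\begin{equation}\label{dst}
\Pi\coloneqq\sum_{k=1}^{11}p_kP_{2k-1},\qquad p_k\coloneqq\frac k3\sum_{j=1}^{11}\Phi(\theta_j)\sin\frac{jk\pi}{12}.
\end{equation}
By discrete orthogonality of sines, $\Pi(\cos\theta)\sin\theta$ is the sine polynomial that interpolates $\Phi$ at the points $\theta_j$. For $k\geq12$, the function $\sin(2k\theta)$ agrees at these points either with $0$ or with $\pm\sin(2k'\theta)$ for some $k'\leq11$. So \eqref{sine} and Lemma \ref{taillem} give
\begin{equation}\label{alias}
\norm{H-\Pi}\leq\sum_{k\geq12}(2k+22)\cdot10\cdot4^{-k}<3.8\cdot10^{-5}.
\end{equation}

\subsection{The finite sum}

Direct evaluation of \eqref{Gb} gives the following values, each with error at most $2\cdot10^{-7}$.

\begin{center}
\begin{tabular}{rcc}
\toprule
$j$&$H_{0.078}(\cos\theta_j)$&$H_{0.2}(\cos\theta_j)$\\
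\midrule
1&1.0934497&0.7922037\\
2&1.0586508&0.7872256\\
3&1.0027424&0.7755127\\
4&0.9285826&0.7527146\\
5&0.8394492&0.7143806\\
6&0.7384424&0.6574216\\
7&0.6281587&0.5811131\\
8&0.5106736&0.4870373\\
9&0.3876834&0.3782267\\
10&0.2606657&0.2582982\\
11&0.1309935&0.1309866\\
\bottomrule
\end{tabular}
\end{center}

Let $\Pi_0$ be the polynomial obtained by using these entries in \eqref{Hdef} and \eqref{dst}. Suppose the values $\Phi(\theta_j)$ change by $e_j$. By discrete orthogonality, the changes in the numbers $p_k/(2k)$ have sum of squares $\frac16\sum_je_j^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{round}
\norm{\Pi-\Pi_0}\leq\Big(\sum_{k=1}^{11}4k^2\Big)^{1/2}\Big(\frac{11}6\Big)^{1/2}\cdot2\cdot10^{-7}<1.3\cdot10^{-5}.
\end{equation}
The eleven coefficients of $\Pi_0$ are listed below, each with error at most $2\cdot10^{-6}$.

\begin{center}
\begin{tabular}{cr}
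\toprule
degree&coefficient of $\Pi_0$\\
\midrule
1&$1.006025$\\
3&$0.000117$\\
5&$-0.002691$\\
7&$0.000038$\\
9&$0.000183$\\
11&$-0.000012$\\
13&$-0.000026$\\
15&$-0.000005$\\
17, 19, 21&$0.000000$\\
\bottomrule
\end{tabular}
\end{center}

The absolute values of the entries in degrees $3$ and higher sum to $0.003072$. Hence
\begin{equation}\label{finite}
\norm{\Pi_0-1.006025\,t}\leq0.003072+2.2\cdot10^{-5}.
\end{equation}

\begin{remark}
As a check, the alternating sum of the listed coefficients is $1.003353$. The exact value of $\Lambda(H)$, from $H_b'(0)=1+b(1-b)/30$, is $1.003354\ldots$.
\end{remark}

\subsection{The bound on $K_G(4)$}

\begin{proof}[Proof of Theorem \ref{thm4}]
Adding \eqref{alias}, \eqref{round} and \eqref{finite},
\[
\norm{H-1.006025\,t}\leq0.003145.
\]
Since $H$ is attainable, Lemma \ref{errlem} yields
\[
\boxed{\;K_G(4)\leq\frac{\pi}{2\cdot1.006025}\Big(1+\frac{0.003145}{\log(1+\sqrt2)}\Big)<1.567.\;}\qedhere
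\]
\end{proof}

\end{document}
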